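\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{\Gamma}
\def\g{\gamma}
\def\ssm{\smallsetminus}
\def\bs{\backslash}
\def\mmu{\boldsymbol{\mu}}
\def\ee{\mathbf{e}}
\def\Acal{{\mathcal A}}
\def\Ecal{{\mathcal E}}
\def\Lcal{{\mathcal L}}
\def\Ds{D_{\mathrm{short}}}
\def\Dl{D_{\mathrm{long}}}
\newcommand{\eps}{\varepsilon}
\newcommand\Proj{\operatorname{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A rationally connected ball quotient]{A rationally connected ball quotient of dimension thirteen}
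\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the quotient of the complex $13$-ball by the unitary group of the self-dual Eisenstein lattice of signature $(13,1)$ is rationally connected. This ball quotient is commensurable with the one in Allcock's monstrous proposal.

More precisely, the automorphic forms with poles along the mirrors of the vectors of norm one make up a finitely generated algebra. Its Proj is a Fano variety with log terminal singularities, birational to the ball quotient, whose anticanonical class is the automorphic class of weight one.
\end{abstract}

\maketitle

\section*{Introduction}
The ball quotients of large dimension that are known to have an elementary modular interpretation are all defined over the Eisenstein ring. In dimension $9$ there are the moduli space of $12$ points on a line \cite{DM} and that of genus $4$ curves, due to Kond\=o \cite{kondo}; Looijenga \cite{L3} showed how a level structure on the first yields a genus $4$ curve with a $g^1_3$. In dimension $10$ there is the moduli space of cubic threefolds \cite{ACT, LS}. Engel \cite{engel} has recently reached dimension $12$ with a family of Calabi--Yau threefolds parametrized by a Lagrangian Grassmannian.

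The next dimension is of particular interest, for it is that of the ball quotient which Allcock \cite{A2} related to the Monster group (see also \cite{L2}). One would like to have a modular interpretation of the same kind for it, and the case of genus $4$ suggests that we should allow a change of level. Since all the examples above are unirational, the first question is whether the commensurability class of Allcock's ball quotient has a member whose birational geometry permits such an interpretation.

We show that it has one which is rationally connected, namely the ball quotient $X_{13}$ of the self-dual Eisenstein lattice of signature $(13,1)$. This is also the moduli space of principally polarized abelian $14$-folds with Eisenstein multiplication of signature $(13,1)$. To our knowledge, no rationally connected ball quotient of dimension greater than $12$ was known. Our main result, Theorem \ref{thm:main}, is more precise: \emph{after removal of one irreducible totally geodesic divisor, $X_{13}$ is the complement of a subset of codimension at least two in a log terminal Fano variety, and this Fano variety is the Proj of the algebra of automorphic forms with poles along that divisor}. So $X_{13}$ has a model of the sort that geometric invariant theory provides in lower dimensions.

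The proof starts with a Borcherds product of weight $15$ that vanishes only on mirrors of reflections. The use of reflective forms to prove uniruledness is due to Gritsenko and Hulek \cite{GH}, and was carried over to balls by Maeda \cite{maeda}. Closest to our work is that of Maeda and Odaka \cite{MO}, who used such forms to prove that certain Baily--Borel compactifications are Fano, and then deduced rational connectedness from a theorem of Zhang. We treat the cusps as they do. Their criteria require the order of vanishing along a mirror to be less than the order of the reflection, whereas our form vanishes to order $12$ along mirrors of order $6$. The new point is that the divisor carrying this excess is rigid, so that the minimal model program contracts it. We prove this by descending twice along a tower of subballs, a device which is familiar from the work of Laza and O'Grady \cite{LO} on type IV domains. Finite generation of an algebra of automorphic forms with poles along an arrangement was proved by Looijenga \cite{L1} under a hypothesis on the intersections of its members. That hypothesis fails here, because thirteen of our mirrors can meet in a single point of the ball.

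We stress that we do not obtain an explicit parametrization of $X_{13}$. Whether it is unirational, and whether it is the target of a birational period map like Engel's, remains open.

\section{The self-dual Eisenstein ball quotients}
We collect here the standard facts that we need and explain the relation with Allcock's lattice.

\subsection*{Roots and mirrors}
Let $\omega=e^{2\pi\sqrt{-1}/3}$, $\Ecal=\ZZ[\omega]$ and $\theta=1+2\omega=\sqrt{-3}$. The group of units of $\Ecal$ is $\mmu_6$. We write $I_n$ for $\Ecal^{n+1}$ with the hermitian form
\[
h(x,y)=-x_0\bar y_0+x_1\bar y_1+\cdots+x_n\bar y_n,
\]
and call $h(x):=h(x,x)$ the norm of $x$. For $n\ge1$, every self-dual hermitian $\Ecal$-lattice of signature $(n,1)$ is isomorphic to $I_n$ (\cite{A1}, Thm.\ 7.1). The negative lines in $\CC\otimes_\Ecal I_n$ form a ball $\BB_n$. We let $\G_n$ be the unitary group of $I_n$ and put $X_n:=\G_n\bs\BB_n$. From now on $n\ge 2$.

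A vector $r\in I_n$ is a \emph{short root} if $h(r)=1$ and a \emph{long root} if $h(r)=2$. The hyperball orthogonal to it is a \emph{short} resp.\ \emph{long mirror}. As $2$ is not a norm from $\Ecal$, roots are primitive. So a mirror is orthogonal to exactly six roots and cannot be both short and long. We identify $\BB_{n-1}$ with the short mirror $x_n=0$.

\begin{lemma}\label{lemma:mirrors}
The group $\G_n$ is transitive on the short mirrors, and two distinct short mirrors that meet in $\BB_n$ have orthogonal roots. The hypersurfaces along which $\BB_n\to X_n$ ramifies are the short mirrors, with index $6$, and the long mirrors, with index $2$.
\end{lemma}
\begin{proof}
The orthogonal complement of a short root is self-dual of signature $(n-1,1)$, hence isomorphic to $I_{n-1}$. This gives transitivity. If the distinct mirrors of short roots $r,r'$ meet, then $r,r'$ span a positive definite plane. So $|h(r,r')|<1$, and hence $h(r,r')=0$.

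Suppose that a nonscalar $\g\in\G_n$ fixes a hypersurface of $\BB_n$ pointwise. Then $\g$ is a scalar on a hyperplane. This scalar is the only multiple root of the characteristic polynomial, so it lies in $\Ecal$ and therefore in $\mmu_6$. After dividing by it, we have
\[
\g(x)=x-(1-\zeta)\frac{h(x,r)}{h(r)}\,r
\]
with $1\ne\zeta\in\mmu_6$ and $r\in I_n$ primitive of positive norm. By self-duality, such a map preserves $I_n$ if and only if $h(r)$ divides $1-\zeta$ in $\Ecal$. This means that $h(r)=1$, or that $h(r)=2$ and $\zeta=-1$.
\end{proof}

\subsection*{Automorphic forms and the canonical class}
By an \emph{automorphic form of weight $k$} on $\BB_n$ we mean a $\G_n$-invariant meromorphic function on the cone of negative vectors that is homogeneous of degree $-k$. The Baily--Borel compactification $X_n^*$ is a normal projective variety, obtained by adding finitely many cusps to $X_n$ \cite{BB}. It carries an ample $\QQ$-line bundle $\Lcal$ such that for $k$ sufficiently divisible, the sections of $k\Lcal$ are the holomorphic automorphic forms of weight $k$. In particular, a holomorphic automorphic form is zero if its weight is negative, and constant if its weight is zero.

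Let $\Ds$ and $\Dl$ be the reduced divisors on $X_n^*$ defined by the short and the long mirrors. The first is irreducible. By Lemma \ref{lemma:mirrors} we have
\begin{equation}\label{eq:canonical}
K_{X_n^*}+B\sim_\QQ (n+1)\Lcal,\qquad B:=\tfrac56\Ds+\tfrac12\Dl .
\end{equation}
The pair $(X_n^*,B)$ is log canonical, and is Kawamata log terminal (klt) away from the cusps. Indeed, the quotient of $\BB_n$ by a neat normal subgroup of finite index has a smooth toroidal compactification with smooth boundary divisor, whose log canonical class is the pull-back of $(n+1)\Lcal$ \cite{mumford}. The assertion then descends to $(X_n^*,B)$ by \cite{KM}, Prop.\ 5.20.

\subsection*{A level structure on Allcock's lattice}
The ball quotient in \cite{A2} is defined by the unitary group of a hermitian $\Ecal$-lattice $L$ of signature $(13,1)$ whose dual is $\theta^{-1}L$. As for the lattice of rank $10$ in \cite{L3}, the form $\theta^{-1}h$ reduces to a nondegenerate symplectic form on $L/\theta L\cong\FF_3^{14}$. For a subspace $\ell\subset L/\theta L$ we put
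\[
L_\ell:=\{\theta^{-1}x\;:\;x\in L,\ x+\theta L\in\ell\}.
\]

\begin{lemma}\label{lemma:allcock}
If $\ell$ is Lagrangian, then $L_\ell\cong I_{13}$. Hence the cover of Allcock's ball quotient defined by the stabilizer of $\ell$ is also a finite cover of $X_{13}$.
\end{lemma}
\begin{proof}
Since $\ell$ is isotropic, $h$ is $\Ecal$-valued on $L_\ell$. In the chain $L\subset L_\ell\subset L_\ell^*\subset L^*$ the total index is $3^{14}$, and the first and the last inclusion have index $3^7$. So $L_\ell$ is self-dual. The stabilizer of $\ell$ consists of the unitary transformations that preserve both $L$ and $L_\ell$, and so has finite index in the unitary group of either.
\end{proof}

The reason for enlarging $L$ is that it creates reflections. Looijenga \cite{L3} observes in rank $10$ that the reflection in a vector $\eps$ of norm $6$ (for our choice of sign) does not preserve his lattice. But if $\ell$ contains the class of $\eps$, then $\theta^{-1}\eps$ is a long root of $L_\ell$. By \eqref{eq:canonical}, the long mirrors lower the canonical class.

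\section{Automorphic forms with zeroes and poles on mirrors}

\subsection*{A Borcherds product}
We obtain our automorphic form by restriction from a domain of type IV, as Allcock and Freitag \cite{AF} did for $n=4$. Its input is made from an eta product by the usual induction from $\G_0(3)$ (see for instance \cite{scheithauer}); we check the transformation law directly.

\begin{proposition}\label{prop:product}
For some integer $t>0$ there is a holomorphic automorphic form $\Phi$ of weight $15t$ on $\BB_{13}$ that vanishes to order $t$ along the long mirrors, to order $12t$ along the short mirrors, and nowhere else.
\end{proposition}
\begin{proof}
Let $M$ be the even $\ZZ$-lattice underlying $I_{13}$, with bilinear form $(x,y)=-2\operatorname{Re}h(x,y)$. It has signature $(2,26)$ and quadratic form $-h$, and its dual is $M^\vee=\theta^{-1}M$. So $M^\vee/M$ has order $3^{14}$, and $h$ induces on it a function with values in $\frac13\ZZ/\ZZ$. Write $\ee(z)=e^{2\pi\sqrt{-1}z}$. Since $26-2$ is divisible by $8$, the Weil representation $\rho$ of $\operatorname{SL}_2(\ZZ)$ on $\CC[M^\vee/M]$ is given on the standard generators by
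\[
\rho(T)e_\g=\ee(-h(\g))\,e_\g,\qquad
\rho(S)e_\g=3^{-7}\sum_\delta\ee(-(\g,\delta))\,e_\delta .
\]
For $j\in\ZZ/3$ put $v_j:=\sum_\g\ee(jh(\g))e_\g$. We have $\sum_\g\ee(h(\g))=\theta^{13}\bar\theta=3^7$, and so by completing the square we find
\[
\rho(S)e_0=3^{-7}v_0,\qquad \rho(S)v_0=3^7e_0,\qquad \rho(S)v_{\pm1}=v_{\mp1}.
\]

Now consider, with $q=\ee(\tau)$, the function
\[
g(\tau):=\eta(\tau)^{-12}\eta(3\tau)^{-12}=\sum_m b(m)q^m=q^{-2}+12q^{-1}+90+\cdots,
\]
and for $j\in\ZZ/3$ put $g_j(\tau):=g((\tau+j)/3)$. We let $\operatorname{SL}_2(\ZZ)$ act in weight $-12$. The transformation law of $\eta$ gives $g|S=3^6g_0$, and hence $g_0|S=3^{-6}g$. From $g_j=3^{-6}g|ST^j$ and $STS=\pm T^{-1}ST^{-1}$ we get $g_{\pm1}|S=g_{\mp1}$. It follows that
\[
F:=g\,e_0+\tfrac13\sum_{j\in\ZZ/3}g_jv_j
\]
satisfies $F|S=\rho(S)F$. Its components are
\[
F_\g=\delta_{\g,0}\,g+\sum_{m/3\,\equiv\,-h(\g)\bmod 1}b(m)\,q^{m/3},
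\]
so that also $F|T=\rho(T)F$. Write $F_\g=\sum_\nu c_\g(\nu)q^\nu$. These coefficients are integers, $c_0(0)=180$, and the nonzero ones with $\nu<0$ are
\[
c_0(-2)=1,\quad c_0(-1)=12,\quad c_\g(-\tfrac23)=1,\quad c_\delta(-\tfrac13)=12,
\]
where $\g$ and $\delta$ run over the classes with $h(\g)\equiv\frac23$ and $h(\delta)\equiv\frac13$.

To such an $F$, Borcherds' theorem (\cite{borcherds}, Thm.\ 13.3) associates an automorphic form $\Psi$ of weight $c_0(0)/2=90$ on the type IV domain of $M$, whose divisor is
\[
\sum_{\lambda\in M^\vee/\pm1,\ h(\lambda)>0}c_\lambda(-h(\lambda))\,\lambda^\perp .
\]
It transforms by a character under the isometries of $M$ that preserve the domain and $F$; note that every isometry preserves $F$. This character has finite order, because an arithmetic subgroup of $\operatorname{O}(2,26)$ has finite abelianization.

The $\omega$-eigenspace in $\CC\otimes_\ZZ M$ of multiplication by $\omega$ is isotropic and is a copy of $\CC\otimes_\Ecal I_{13}$. This embeds the cone of negative vectors linearly and $\G_{13}$-equivariantly in the cone over the type IV domain. The hyperplane $\lambda^\perp$ cuts out on it the locus $h(-,\lambda)=0$, with multiplicity one. The vectors $\lambda$ that contribute to the divisor are the roots $r$ and the vectors $\theta^{-1}r$, and a given mirror is orthogonal to three opposite pairs of each kind. Thus the restriction of $\Psi$ vanishes to order $6$ along the long mirrors, to order $72$ along the short ones, and nowhere else. We take for $\Phi$ a power of it with trivial character.
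\end{proof}

In terms of $X_{13}^*$, this says that $G:=2\Ds+\frac12\Dl$ is $\QQ$-Cartier and that $G\sim_\QQ15\Lcal$. Together with \eqref{eq:canonical} this gives
\begin{equation}\label{eq:main}
K_{X_{13}^*}+B-G\sim_\QQ-\Lcal,\qquad G-B=\tfrac76\Ds .
\end{equation}

\begin{lemma}\label{lemma:cusps}
Every cusp of $X_{13}^*$ lies in the support of $G$.
\end{lemma}
\begin{proof}
A cusp is given by a primitive isotropic vector $v\in I_{13}$. The lattice $v^\perp/\Ecal v$ is positive definite and self-dual of rank $12$. By Feit's classification \cite{feit} (see also the introduction of \cite{AS}), every such lattice contains a vector of norm $1$ or $2$. A lift of that vector is a root orthogonal to $v$, and its mirror has the cusp in its closure.
\end{proof}

\subsection*{Descent along short mirrors}
The divisor $\Ds$ appears in \eqref{eq:main} with the wrong sign for $-K_{X_{13}^*}$ to be visibly positive. We shall get around this by showing that no multiple of $\Ds$ moves.

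Call an automorphic form on $\BB_n$ \emph{admissible} if it is holomorphic away from the short mirrors. For a nonzero admissible form $f$, we denote by $k(f)$ its weight and by $a(f)\in\ZZ$ its order along a short mirror. By Lemma \ref{lemma:mirrors} the choice of that mirror does not matter, and so $f$ is holomorphic if and only if $a(f)\ge0$. We put
\[
f':=\big(x_n^{-a(f)}f\big)\big|_{x_n=0}.
\]

\begin{lemma}\label{lemma:descent}
Let $n\ge3$ and let $f$ be a nonzero admissible form on $\BB_n$ that vanishes to order at least $s\ge0$ along every long mirror. Then $f'$ is a nonzero admissible form on $\BB_{n-1}$ with the same property, and
\[
k(f')=k(f)+a(f),\qquad a(f')\ge a(f)+6s .
\]
\end{lemma}
\begin{proof}
By construction, $f'$ is meromorphic, nonzero, $\G_{n-1}$-invariant and of the stated weight. By Lemma \ref{lemma:mirrors}, any other short mirror of $\BB_n$ that meets $\BB_{n-1}$ does so in a short mirror of $\BB_{n-1}$. Hence $f'$ is admissible. A long root $r$ of $I_{n-1}$ is also one of $I_n$. Near a general point of its mirror in $\BB_{n-1}$, the function $x_n^{-a(f)}f$ is holomorphic and divisible by $h(x,r)^s$, and therefore so is $f'$.

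The only short mirrors through a general point of $\BB_{n-2}$ are $x_n=0$ and $x_{n-1}=0$. This point also lies on the six long mirrors $x_{n-1}=\zeta x_n$, $\zeta\in\mmu_6$. So near it we can write
\[
f=(x_{n-1}x_n)^{a(f)}\,(x_{n-1}^6-x_n^6)^s\,u
\]
with $u$ holomorphic. Then $f'=x_{n-1}^{a(f)+6s}\,u|_{x_n=0}$, which proves the inequality.
\end{proof}

\begin{proposition}\label{prop:rigid}
An admissible form on $\BB_{13}$ of weight $\le0$ is constant. In particular, every regular function on $X_{13}^*\ssm\Ds$ is constant.
\end{proposition}
\begin{proof}
We first apply Lemma \ref{lemma:descent} twice to $\Phi$, with $s=t$. We have $k(\Phi')=27t$ and $a(\Phi')\ge18t$. So $\Phi''$ is a holomorphic form on $\BB_{11}$ with
\[
k(\Phi'')=27t+a(\Phi')<2\big(a(\Phi')+6t\big)\le 2a(\Phi'').
\]
Let $u$ be any nonzero admissible form on $\BB_{11}$ with $a(u)<0$. The product $u^{a(\Phi'')}(\Phi'')^{-a(u)}$ is holomorphic and nonzero, so that its weight is nonnegative. This gives
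\begin{equation}\label{eq:slope}
k(u)\ge\frac{k(\Phi'')}{a(\Phi'')}\,a(u)>2a(u).
\end{equation}

Now suppose that $f$ is a nonconstant admissible form on $\BB_{13}$ with $k(f)\le0$. It cannot be holomorphic, so $a(f)<0$. Then $f'$ has negative weight, so $a(f')<0$, and in the same way $a(f'')<0$. Lemma \ref{lemma:descent} with $s=0$ shows that $a(f)\le a(f')\le a(f'')$. Hence
\[
k(f'')=k(f)+a(f)+a(f')\le2a(f''),
\]
which contradicts \eqref{eq:slope} for $u=f''$.
\end{proof}

\section{A Fano model}

\subsection*{Contracting a rigid divisor}
We use the following results of Birkar, Cascini, Hacon and McKernan (\cite{BCHM}, Thm.\ 1.2 and Cor.\ 3.9.2). Let $(Y,\Delta)$ be a $\QQ$-factorial projective klt pair, with $\Delta$ a $\QQ$-divisor. Recall that a \emph{birational contraction} is a birational map whose inverse contracts no divisor.
\begin{enumerate}
\item[(a)] If $\Delta$ is big and $K_Y+\Delta$ is pseudo-effective, then there is a birational contraction $\varphi:Y\dashrightarrow Y'$ such that $(Y',\Delta':=\varphi_*\Delta)$ is a $\QQ$-factorial projective klt pair and $K_{Y'}+\Delta'$ is semiample. On a common resolution, with projections $p$ and $p'$, we have
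\[
p^*(K_Y+\Delta)=p'^*(K_{Y'}+\Delta')+N,
\]
where $N$ is effective and $p'$-exceptional, and its support contains the strict transform of every divisor contracted by $\varphi$.
\item[(b)] If $K_Y+\Delta$ is big, then its section ring is finitely generated. The natural map from $Y$ to the Proj of that ring is a birational contraction, and takes $(Y,\Delta)$ to a klt pair with ample log canonical class.
\end{enumerate}
By a \emph{klt Fano variety} we mean a projective variety with klt singularities whose anticanonical class is ample.

\begin{proposition}\label{prop:criterion}
Let $(X,B)$ be a projective log canonical pair with rational coefficients and let $\Lcal$ be an ample $\QQ$-line bundle on $X$. Let $G\ge B$ be a $\QQ$-Cartier $\QQ$-divisor whose support contains every point where $(X,B)$ is not klt, and suppose that $K_X+B-G\sim_\QQ-\Lcal$. Denote by $U$ the complement of the support of $G-B$, and assume that every regular function on $U$ is constant.

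Then for $d$ sufficiently divisible, the algebra $R:=\bigoplus_{m\ge0}H^0(U,md\Lcal)$ is finitely generated and $Z:=\Proj R$ is a klt Fano variety. It contains $U$ as an open subset whose complement has codimension at least two, and $-K_Z|_U\sim_\QQ\Lcal|_U$.
\end{proposition}
\begin{proof}
Choose a projective log resolution $\mu:Y\to X$ of $X$ and $G$, with reduced exceptional divisor $E$. Define $B_Y$ by $K_Y+B_Y=\mu^*(K_X+B)$ and put $\Theta:=B_Y-\mu^*G$, so that
\[
K_Y+\Theta\sim_\QQ-\mu^*\Lcal .
\]
The coefficients of $B_Y$ are at most $1$. A component with coefficient $1$ maps into the support of $G$, and so has positive coefficient in the effective divisor $\mu^*G$. Hence all the coefficients of $\Theta$ are less than $1$. Choose a rational number $c\in(0,1)$ that exceeds them all. Then $P:=cE-\Theta$ is effective, and its support is the union of $E$ and the strict transform of $G-B$. So the prime divisors of $Y$ that are not components of $P$ correspond bijectively to the prime divisors of $U$.

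Let $A$ be $\frac1m$ times a general member of the base point free system $|m\mu^*\Lcal|$, with $m\ge2$ sufficiently divisible, and put $\Delta:=cE+A$. Then $(Y,\Delta)$ is klt, $\Delta$ is big, and
\[
K_Y+\Delta\sim_\QQ P .
\]
A rational function on $Y$ with poles only along $P$ is regular on the normal variety $U$, and hence constant. So $P$ has Iitaka dimension zero.

We apply (a). The semiample class $K_{Y'}+\Delta'$ also has Iitaka dimension zero, and is therefore $\QQ$-linearly trivial. It follows that the effective divisors $p^*P$ and $N$ are $\QQ$-linearly equivalent. Having Iitaka dimension zero, they must be equal. Thus $\varphi$ contracts the components of $P$ and no other divisors. In other words, $U$ and $Y'$ are isomorphic in codimension one. In particular $\Delta'$ equals $A':=\varphi_*A$, and the section ring of $A'$ agrees with $R$ in sufficiently divisible degrees.

For small rational $\eps>0$ the pair $(Y',(1+\eps)A')$ is still klt, and its log canonical class is equivalent to $\eps A'$, which is big. By (b), the algebra $R$ is finitely generated for $d$ sufficiently divisible, and $Y'\dashrightarrow Z$ is a birational contraction. Moreover, if $A_Z$ is the image of $A'$, then $(Z,(1+\eps)A_Z)$ is klt with ample log canonical class. Since $K_Z+A_Z\sim_\QQ0$, we see that $-K_Z\sim_\QQ A_Z$ is $\QQ$-Cartier and ample, and that $Z$ is klt.

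It remains to embed $U$. Let $s\in H^0(X,md\Lcal)$, with $m>0$, vanish on $X\ssm U$. The locus $X_s$ where $s\ne0$ is an affine open subset of $U$, and such subsets cover $U$. Every regular function on $X_s$ is a section of a multiple of $\Lcal$ on $X$ divided by a power of $s$. So the coordinate ring of $X_s$ is the degree zero part of $R[s^{-1}]$, and this identifies $U$ with an open subset of $Z$. Every prime divisor of $Z$ comes from one of $Y'$, hence from one of $U$. So $Z\ssm U$ has codimension at least two. Finally, $A_Z|_U\sim_\QQ\Lcal|_U$ by construction.
\end{proof}

\subsection*{The main theorem}
Let $\Acal$ be the algebra of admissible forms on $\BB_{13}$, graded by weight.

\begin{theorem}\label{thm:main}
The algebra $\Acal$ is generated by finitely many forms of positive weight, and $Z:=\Proj\Acal$ is a klt Fano variety of dimension $13$. It contains $X_{13}^*\ssm\Ds$ as an open subset whose complement has codimension at least two, and on this subset $-K_Z\sim_\QQ\Lcal$.

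In particular, $X_{13}$ is rationally connected. So the commensurability class of Allcock's ball quotient contains a rationally connected variety.
\end{theorem}
\begin{proof}
We apply Proposition \ref{prop:criterion} to $(X_{13}^*,B)$ and $G=2\Ds+\frac12\Dl$. Its hypotheses hold by \eqref{eq:main}, Lemma \ref{lemma:cusps} and Proposition \ref{prop:rigid}, with $U=X_{13}^*\ssm\Ds$. As the cusps have codimension at least two, $R$ is the subalgebra of $\Acal$ of forms whose weight is divisible by $d$.

If $u$ is a nonzero admissible form of weight $k$, then multiplication by $u^{d-1}$ embeds the $R$-module of admissible forms of weight $\equiv k\pmod d$ in the noetherian ring $R$. So $\Acal$ is a finite $R$-module, and hence a finitely generated algebra. By Proposition \ref{prop:rigid} its only forms of weight $\le0$ are the constants. Thus $\Proj\Acal=\Proj R$, which proves the first part.

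By a theorem of Zhang \cite{zhang}, a klt Fano variety is rationally connected, and this property is birationally invariant. The last assertion follows from Lemma \ref{lemma:allcock}.
\end{proof}

Engel uses his parametrization to show that the reflections in long roots generate a subgroup of finite index in $\G_{12}$ \cite{engel}. In dimension $13$, the variety $Z$ can take the place of the Lagrangian Grassmannian.

\begin{corollary}
The reflections in long roots generate a subgroup of finite index in $\G_{13}$.
\end{corollary}
\begin{proof}
Let $W$ be the normal subgroup that they generate in $\G_{13}/\mmu_6$. Let $\widetilde V\subset\BB_{13}$ be the set of points whose stabilizer in $\G_{13}/\mmu_6$ is trivial or generated by the reflection in one long root. This is a connected open subset. Its image $V\subset Z$ is smooth, and by Lemma \ref{lemma:mirrors} and Theorem \ref{thm:main} it has a complement of codimension at least two. So $\pi_1(V)$ is the fundamental group of the smooth locus of a klt Fano variety, which is finite by a theorem of Braun \cite{braun}. But $W\bs\widetilde V\to V$ is a connected unramified covering whose degree is the index of $W$.
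\end{proof}

\begin{remark}
The constants in Proposition \ref{prop:product} agree with Engel's description of $X_{12}$. A long mirror of $\BB_{13}$ that meets $\BB_{12}$ does so in a mirror. So away from the short mirrors, $\Phi'$ vanishes exactly along the long mirrors, to order $t$. As its weight is $27t$, the anticanonical class of $X_{12}\ssm\Ds$ is $(27-13)\Lcal=14\Lcal$. On the other hand, the anticanonical class of the Lagrangian Grassmannian of $\CC^{12}$ is $7$ times the Pl\"ucker class, which Engel identifies with $2\Lcal$.

In dimension $13$ the coefficient $14$ has dropped to $1$. So a free rational curve in the smooth locus of $X_{13}\ssm\Ds$ has $\Lcal$-degree at least $2$, whereas the lines in Engel's parameter space have $\Lcal$-degree $\frac12$. This suggests that a parametrization of $X_{13}$, if there is one, will be of a different nature. We make no claim about $X_n$ for $n\ge14$.
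\end{remark}

\end{document}
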